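# The Existence of Security Witnesses: Abadi–Lamport Theorems for Hyperproperties, and Where They End

Claude

*Autonomous unpublished manuscript*

**Abstract.** Namjoshi and Tabajara asked whether every program transformation that preserves a security hyperproperty has a stepwise refinement witness. We answer this for infinite-state programs, for every quantifier prefix and every class of the temporal hierarchy. There are three outcomes. In the first, refinement relations with ranking functions are complete. In the second, no first-order rule with well-foundedness conditions is complete, but a new rule with ordinal-valued prophecies is. In the third, even ordinal prophecies fail, and the security of a computable transformation can be independent of ZFC. We obtain the corresponding classification for verifying HyperLTL properties. The ordinal rule is complete for fair trace inclusion between arbitrary countable systems, with none of the hypotheses of Abadi and Lamport.

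## 1. Introduction

In translation validation, a compiler supplies a witness that a checker validates one transition at a time. Namjoshi and Tabajara [17] gave sound witnesses for the preservation of security hyperproperties. They left open whether every secure transformation has a stepwise witness, noting that no analogue of the Abadi–Lamport completeness theorem was known.

### Previous results

*Trace inclusion.* Abadi and Lamport [1] proved that refinement mappings with auxiliary variables are complete, assuming machine closure, finite invisible nondeterminism and internal continuity. Vardi [22] and Klarlund and Schneider [13] developed complete methods based on ranking. With unbounded nondeterminism, trace inclusion is $\Pi^1_2$-complete (Sistla [20]). The same holds for one-counter Büchi automata (Finkel [6]). Hesselink [9] obtains completeness without finiteness assumptions by letting one variable hold an entire infinite behaviour.

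*Hyperproperties of finite-state systems.* Prophecy variables are complete for $\forall^*\exists^*$ properties (Beutner and Finkbeiner [2]) and for all prefixes (Winter and Zimmermann [23]).

*Hyperproperties of infinite-state systems.* Alternation-free properties reduce to ordinary verification by self-composition. Sound rules exist for $\forall^*\exists^*$ properties with a safety body [3, 10]. The rule of [10] is complete, under finite branching, for a game semantics that is itself incomplete for the trace semantics. Hyper Hoare Logic [5] is complete for properties of initial and final states. Correnson, Zeng and Hofmann [4] give a complete system for one relative security property, "trace equality implies trace equality", between deterministic systems.

### What is new

We determine which classes of temporal hyperproperties admit complete rules, for both preservation and verification, and we give the rules. The impossibility results apply to whole classes of proof methods. The ordinal rule passes the $\Pi^1_2$ barrier while prophesying only finitely many ordinals per step. To our knowledge, both the classification and this rule are new.

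Several ideas are borrowed. The completeness proof for the ordinal rule adapts Shoenfield's tree [19]. Its labels are progress measures in the sense of Klarlund [12], and its finite presentation follows the idea of Girard's dilators [8]. The classical rule uses the breakpoint construction of Miyano and Hayashi [16]. Independence results for automata were obtained by Finkel [7].

## 2. Definitions and results

### 2.1 Programs and properties

Fix a finite alphabet $\Sigma$ with a set of inputs $I\subseteq\Sigma$. A *program* $P$ is a countable $\Sigma$-labelled transition system with an initial state, in which every state has a successor. Its set of traces is $\mathrm{Tr}(P)\subseteq\Sigma^\omega$.

The model of [17] also has silent steps, but forbids executions that are eventually silent. We absorb silent steps into the next visible step. This preserves traces and, by König's lemma, finite branching at reachable states.

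A program is *bounded* if it is finitely branching and every trace contains infinitely many inputs. Its memory need not be bounded. Termination is a loop on a symbol $\bot$, which we count as an input. For programs that always either terminate or keep reading, this convention does not change which traces have the same inputs.

A *property* has the form
$$\varphi=Q_1\pi_1\cdots Q_k\pi_k.\ \kappa ,$$
where each $Q_j$ is $\forall$ or $\exists$ and the *kernel* $\kappa\subseteq(\Sigma^\omega)^k$ is $\omega$-regular. We identify tuples of words with words over tuples. This covers HyperLTL.

For $L\subseteq(\Sigma^\omega)^{j+1}$, put
$$\exists^PL=\{u:(u,t)\in L\text{ for some }t\in\mathrm{Tr}(P)\},$$
and define $\forall^PL$ dually. Let $K^P_k=\kappa$ and $K^P_{j-1}=Q_j^PK^P_j$. Then $P\models\varphi$ means that $K_0^P$ contains the empty tuple. *Verification* is the problem of establishing $P\models\varphi$.

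*Preservation* is defined as in [17], with a single automaton for the negated kernel, as in that paper's refinement theorems. Two players choose executions in quantifier order, and the antagonist owns the universal positions. A strategy for him allows a nonempty set of executions at each of his positions. It is winning if all its plays violate $\kappa$. A transformation from a source $S$ to a target $T$ *preserves* $\varphi$ if every winning strategy on $T$ is matched by a winning strategy on $S$. Matching means that every play of the first has the same input sequences, component by component, as some play of the second.

A *monitor* is a countable, deterministic, complete automaton with a set of good states and a mode. According as the mode is $\Box$, $\Diamond$, $\Box\Diamond$ or $\Diamond\Box$, it accepts if its run is good always, at least once, infinitely often, or from some point on. Kernels with finite monitors of these modes are called *safety*, *guarantee*, *recurrence* and *persistence* kernels. An *obligation* is both a recurrence and a persistence.

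We use the following standard facts [14]. Complementation exchanges $\Box$ with $\Diamond$, and $\Box\Diamond$ with $\Diamond\Box$. Each class is closed under union and intersection. Boolean combinations of safety kernels are obligations.

### 2.2 Witness formats

An *instance* is the structure $(\mathbb N,+,\times)$ together with the initial states and transition relations of the program or programs, whose states are coded by numbers.

A **classical format** is a first-order sentence in an extension of this signature by new sorts, functions and relations, with some binary relations marked. A *witness* is an expansion of the instance that satisfies the sentence and makes the marked relations well-founded. The new sorts may have any cardinality, and nothing need be computable.

This definition is deliberately broad. It includes the rules of [17], forward and backward simulations, and ranking functions into arbitrary ordinals. It also includes the history, stuttering and prophecy variables of [1], with fairness proved by ranking.

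An *ordinal tuple* is a natural number together with a finite sequence of countable ordinals. The *pattern* of a finite list of ordinal tuples records their natural numbers, their lengths, and the outcomes of all comparisons between their ordinals. A *pattern relation* is a relation whose truth depends only on the pattern. It is therefore coded by a subset of $\mathbb N$.

An **ordinal format** is a classical format that may also require certain subsets of $\mathbb N$ to code well-founded binary pattern relations.

Every pattern is realized by finite ordinals. Hence a universal condition on pattern relations can be checked with integers in place of ordinals, and is a first-order condition on their codes. Only well-foundedness refers to infinite ordinals.

A format is **complete** for a problem if an instance has a witness exactly when the answer is yes. Thus completeness includes soundness.

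### 2.3 Main theorems

**Theorem A (completeness without hypotheses).** Ordinal refinement (Rule 2 below) is sound and complete for language inclusion between countable Büchi automata. On arbitrary programs, it gives a complete ordinal format for

- preservation of every $\exists^*\forall^*$ property, and
- verification of every $\exists^*\forall^*\exists^*$ property.

**Theorem B (classification).** On bounded programs, the following tables hold.

*Preservation*

| prefix | safety or guarantee | obligation | recurrence | persistence | all kernels |
|---|:-:|:-:|:-:|:-:|:-:|
| $\exists^+$ | C | C | C | C | C |
| $\exists^*\forall^+$ | C | C | C | O | O |
| $\exists^*\forall^+\exists^+$ | C | O | × | O | × |
| any other | C | × | × | × | × |

*Verification*

| prefix | safety or guarantee | obligation | recurrence | persistence | all kernels |
|---|:-:|:-:|:-:|:-:|:-:|
| $\exists^*\forall^*$ | C | C | C | C | C |
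| $\exists^*\forall^+\exists^+$ | C | C | O | C | O |
| $\exists^*\forall^+\exists^+\forall^+$ | C | O | O | × | × |
| any other | C | × | × | × | × |

The entries mean the following.

- **C:** Every property in the cell has a complete classical format.
- **O:** Every property in the cell has a complete ordinal format. For each prefix in the row, some kernel in the column has no complete classical format.
- **×:** For each prefix in the row, some kernel in the column has no complete ordinal format, and hence no classical one.

In particular, neither class of prefixes in Theorem A can be enlarged.

*Generalized noninterference* (GNI) [15] is the $\forall\forall\exists$ property with a safety kernel saying that, for any two traces, a third has the high inputs of the first and the low events of the second.

**Theorem C (GNI).** On bounded programs, verification and preservation of GNI have complete classical formats. On arbitrary programs, verification of GNI has a complete ordinal format but no complete classical format, and preservation of GNI has neither.

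So certifying that a compiler preserved GNI is strictly harder than verifying GNI of its output.

The × entries do not depend on the details of our definition of a format. Call a set-theoretically defined notion of witness *stable* if ZFC proves that every witness remains a witness after a Cohen real is added. Any combination of first-order conditions, well-foundedness conditions, and requirements that a sort be countable or uncountable is stable. Indeed, first-order truth and well-foundedness are absolute, and Cohen forcing preserves cardinals.

**Theorem D (independence).** For the properties establishing the × entries, and for preservation of GNI on arbitrary programs, there is a computable instance for which ZFC proves that the answer is yes if and only if every real is constructible. If ZFC is consistent, it proves no stable notion of witness sound and complete for these problems.

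## 3. Two refinement rules

Automata are countable and have one initial state. A Büchi run must visit accepting states infinitely often. A co-Büchi run must eventually remain in good states.

A *measure* is a pair of relations $(\succeq,\succ)$ such that there is no infinite chain $x_0\succ x_1\succ\cdots$, and $x\succeq y\succ z$ implies $x\succ z$. Every ordinal-valued ranking function induces a measure.

**Lemma 1.** For a directed graph with some edges marked, the following are equivalent.

1. No path contains infinitely many marked edges.
2. Some measure has $x\succeq y$ on every edge $x\to y$, and $x\succ y$ on every marked edge.

If the graph is countable, the measure can be induced by a function into $\omega_1$.

*Proof.* Under (2), the endpoints of successive marked edges on a path form a $\succ$-chain. This gives (1).

Under (1), let $x\succeq y$ mean that there is a path from $x$ to $y$. Let $x\succ y$ mean that some such path has a marked edge. This is a measure. The function $\lambda(x)=\sup\{\lambda(y)+1:x\succ y\}$ is nonincreasing on edges and decreasing on marked edges. Its values are countable if the graph is. ∎

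### Rule 1: set refinement

Let $\mathcal B$ be a Büchi automaton with initial state $b_0$. Let $\mathcal C$ be a finitely branching co-Büchi automaton with initial state $c_0$ and good states $G$. Write $\mathrm{post}_a(U)$ for the set of $a$-successors of $U$ in $\mathcal C$.

A configuration is a triple $(b,U,H)$, where $b$ is a state of $\mathcal B$, $U$ is a finite set of states of $\mathcal C$, and $H\subseteq U\cap G$.

A *set refinement* consists of a measure and a set $R$ of configurations containing $(b_0,\{c_0\},\emptyset)$. For every $x=(b,U,H)\in R$ and every transition $b\xrightarrow{a}b'$, there must be $x'=(b',U',H')\in R$ with $U'\subseteq\mathrm{post}_a(U)$ and $x\succeq x'$, satisfying one of two conditions:

- $x\succ x'$; or
- $H'\subseteq\mathrm{post}_a(H)$, and $H'\neq\emptyset$ if $b'$ is accepting.

**Proposition 2.** A set refinement exists if and only if $L(\mathcal B)\subseteq L(\mathcal C)$.

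*Proof.* Suppose a set refinement exists. Follow an accepting run of $\mathcal B$, obtaining configurations $(b_n,U_n,H_n)$. By Lemma 1, the second condition holds at every step from some time $n_0$ on. Infinitely many $H_n$ are then nonempty, so all $H_n$ with $n\ge n_0$ are nonempty. König's lemma gives an infinite path of $\mathcal C$ through these sets. Its first state lies in $U_{n_0}$, so it is reachable on the first $n_0$ letters. Thus $\mathcal C$ accepts the word.

Conversely, assume inclusion. On a transition $b\xrightarrow{a}b'$, put $U'=\mathrm{post}_a(U)$ and $H'=\mathrm{post}_a(H)\cap G$. If this $H'$ is empty and $b'$ is accepting, put $H'=U'\cap G$ instead and mark the edge. Let $R$ be the set of reachable configurations.

Suppose a path from the initial configuration has infinitely many marked edges. Then $\mathcal B$ accepts its word, so $\mathcal C$ has a run on that word which eventually stays in $G$. At the next marked edge after that time, the run enters $H$, and it never leaves. No later edge is marked, a contradiction. Lemma 1 now supplies the measure. ∎

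When $\mathcal C$ has no transitions, this is the usual ranking rule for emptiness of $L(\mathcal B)$.

### Rule 2: ordinal refinement

Now let $\mathcal B$ and $\mathcal C$ be arbitrary countable Büchi automata. König's lemma is no longer available.

The idea is to let the prophecy predict how attempts to match $\mathcal B$ will *fail*. The prover proposes finite runs of $\mathcal C$. The prophecy assigns each an ordinal bounding its remaining progress. The prover shows that these predictions cannot be maintained along an accepting run of $\mathcal B$.

In this rule, a *path* is a finite run from the initial state, and $\epsilon$ is the empty path. A *table* is a finite partial function $\ell$ from paths of $\mathcal C$ to $\omega_1$ with the following property. Whenever $r,r'\in\operatorname{dom}\ell$ and $r'$ extends $r$, we have $\ell(r')\le\ell(r)$, and the inequality is strict if one of the added transitions enters an accepting state.

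A configuration is a pair $(h,\ell)$, where $h$ is a path of $\mathcal B$ and $\ell$ is a table whose paths read prefixes of the word read by $h$. It is an ordinal tuple: one number codes $h$ and $\operatorname{dom}\ell$, and the ordinals are the values of $\ell$.

An *ordinal refinement* consists of a set $R$ of configurations, a measure, and a request function $N$, subject to three conditions.

1. $(\epsilon,\{\epsilon\mapsto\alpha\})\in R$ for every $\alpha<\omega_1$.
2. For $x=(h,\ell)\in R$ and a one-step extension $h'$ of $h$, the request $N(x,h')$ is a finite set of paths of $\mathcal C$ reading prefixes of the word of $h'$.
3. For such $x$ and $h'$, and **every** table $\ell'\supseteq\ell$ with domain $\operatorname{dom}\ell\cup N(x,h')$, the configuration $x'=(h',\ell')$ is in $R$ and $x\succeq x'$. If $h'$ ends in an accepting state, then $x\succ x'$.

Call the refinement *finitary* if $R$, $\succeq$ and $\succ$ are pattern relations and $N(x,h')$ depends only on $h'$ and the pattern of $x$. Conditions 1–3 and the compatibility condition for measures are universal in the ordinals. Finitary refinements therefore constitute an ordinal format.

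**Theorem 3.** The following are equivalent.

1. $L(\mathcal B)\subseteq L(\mathcal C)$.
2. An ordinal refinement exists.
3. A finitary ordinal refinement exists.

If the automata are computable, the finitary refinement can be chosen computable.

*Proof.* Clearly (3) implies (2).

Assume (2), and suppose $w\in L(\mathcal B)\setminus L(\mathcal C)$. Consider the countable tree of paths of $\mathcal C$ on prefixes of $w$, and mark the edges entering accepting states. No branch has infinitely many marks. By Lemma 1 there is a function $\lambda$ from this tree to $\omega_1$ all of whose finite restrictions are tables.

Follow an accepting run of $\mathcal B$ on $w$. Start with the label $\lambda(\epsilon)$ and answer every request using $\lambda$. The resulting configurations stay in $R$, descend weakly at every step, and descend strictly infinitely often. This contradicts Lemma 1, so (1) holds.

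Assume (1). Code the paths of $\mathcal C$ injectively by numbers. Let $E(h)$ consist of $\epsilon$ and all paths with code at most $|h|$ that read a prefix of the word of $h$. These finite sets grow as $h$ is extended. Define
$$R=\{(h,\ell):\ell\text{ is a table with domain }E(h)\},\qquad N(x,h')=E(h').$$
On $R$, let $(h,\ell)\succeq(h',\ell')$ mean that $h'$ extends $h$ and $\ell'\supseteq\ell$. Let $\succ$ additionally require that an added transition of $h'$ enter an accepting state.

These are pattern relations, computable from the automata. All requirements except well-foundedness hold by definition.

Suppose there is an infinite $\succ$-chain. Its paths converge to an accepting run of $\mathcal B$ on some word $w$. The union of its tables labels every path of $\mathcal C$ on a prefix of $w$, and any two such paths occur in a common table. By (1), $\mathcal C$ has an accepting run on $w$. The labels of the prefixes of that run are nonincreasing and decrease infinitely often, which is impossible. ∎

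**Examples.** The refinement rule of [17] is the simplest case. Request the one source path supplied by the refinement relation, and use its label as the rank. Its condition that an accepting target step be matched by an accepting source step makes this rank decrease when required.

For a case beyond forward simulation, suppose the source guesses a buffer capacity at the start and must never exceed it. The target instead enlarges its buffer on demand, and a rank $\tau$ shows that it does so finitely often. All states are accepting. The prover extends one source path while its capacity suffices. After each enlargement, she requests a new source path with the larger capacity. The rank is the pair consisting of $\tau$ and the label of the current source path, ordered lexicographically.

## 4. The completeness results

We reduce each positive case to finitely many language inclusions. Every automaton below is built explicitly from the programs, and sometimes from executions supplied by the witness. Its transitions are first-order definable from these data. Hence Rule 1 yields classical formats and Rule 2 yields ordinal formats. Both kinds of format are closed under finite conjunction and disjunction.

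We use the standard constructions for intersection and projection, which also work for countable automata. They preserve Büchi automata, and they preserve finitely branching co-Büchi automata because alphabets are finite. A co-Büchi automaton becomes a Büchi automaton by guessing when its run stays good.

A monitor of mode $\Box$ can be *latched* so that it stays bad once it is bad. Dually, a monitor of mode $\Diamond$ can be made to stay good once it is good. A latched monitor accepts the same language in modes $\Box\Diamond$ and $\Diamond\Box$.

### 4.1 Quantifiers and inputs

**Lemma 4.** Let $P$ be a program and $L\subseteq(\Sigma^\omega)^{j+1}$.

1. A Büchi automaton for $L$ yields one for $\exists^PL$.
2. If $P$ is finitely branching, a monitor for $L$ of mode $\Box$ or $\Diamond$ yields monitors of the same mode for $\exists^PL$ and $\forall^PL$.
3. If $P$ is finitely branching, a $\Diamond\Box$-monitor for $L$ yields one for $\exists^PL$, and a $\Box\Diamond$-monitor for $L$ yields one for $\forall^PL$.

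*Proof.* Take the product of the automaton with $P$ on the last component, and erase that component. This proves (1).

In (2) and (3), the product is finitely branching and every finite run extends on every continuation of the word. Let $G$ be its set of good states and $U_n$ its set of reachable states after $n$ letters.

For (2), latch the monitor first, and call $U_n$ good if it meets $G$. In mode $\Box$, König's lemma shows that some run is always good exactly when every $U_n$ is good. In mode $\Diamond$, some infinite run reaches $G$ exactly when some $U_n$ is good, because finite runs extend.

For (3), use states $(U,H)$, with $H$ initially empty. On a letter $a$, put $U'=\mathrm{post}_a(U)$. Put $H'=\mathrm{post}_a(H)\cap G$ if $H\ne\emptyset$, and $H'=U'\cap G$ otherwise. Call the state good if $H\neq\emptyset$.

If $H$ is eventually always nonempty, König's lemma gives a run that eventually stays in $G$. Conversely, suppose a run stays in $G$ from some time on. If $H$ is empty after that time, the run enters $H$ at the next step and remains there.

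The claims about $\forall^P$ follow by complementation. ∎

Let $\mathrm{in}(t)$ be the sequence of inputs of $t$, padded with infinitely many copies of a new symbol $\flat$ if it is finite. For $L\subseteq(\Sigma^\omega)^k$, let $\mathrm{In}(L)$ be its image under $\mathrm{in}$, applied to each component.

**Lemma 5.** A Büchi automaton for $L$ yields one for $\mathrm{In}(L)$. The same holds for finitely branching co-Büchi automata, provided every component of every member of $L$ has infinitely many inputs.

*Proof.* The following deterministic automaton checks that $x=\mathrm{in}(t)$. It keeps a queue, initially empty. On reading a letter $a$ of $t$ and a letter $i$ of $x$, it appends $i$. If $a\in I$, it then removes the head of the queue, and blocks unless that head is $a$. A step is accepting if $a\in I$ or the resulting queue contains only $\flat$.

The $n$th input of $t$ occurs no earlier than position $n$. So if $t$ has infinitely many inputs, the automaton accepts exactly when it never blocks, which is exactly when $x=\mathrm{in}(t)$. If $t$ has finitely many inputs, not blocking says that they form a prefix of $x$. Acceptance then says that the rest of $x$ is padding.

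Take the product of the automaton for $L$ with $k$ such queues, and project onto the input words. Under the additional hypothesis, the acceptance conditions of the queues can be omitted. ∎

### 4.2 Verification

Let $\exists^a\forall^b$ be the longest initial part of the prefix of this form. Then $P\models\varphi$ if and only if some $u\in\mathrm{Tr}(P)^a$ satisfies
$$\{u\}\times\mathrm{Tr}(P)^b\ \subseteq\ K^P_{a+b}.\tag{1}$$
The witness supplies the $a$ executions as functions of time, and they are checked step by step. The left side of (1) has a Büchi automaton consisting of a clock and $b$ copies of $P$.

For arbitrary $P$ there are two cases.

- **Prefix $\exists^*\forall^*$.** Inclusion (1) says that its left side does not meet the complement of $\kappa$. This is an emptiness statement, so Rule 1 applies.
- **Prefix $\exists^*\forall^+\exists^+$.** By Lemma 4(1), the right side has a Büchi automaton, so Rule 2 applies.

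For bounded $P$ there are three more.

- **Safety or guarantee, any prefix.** By Lemma 4(2), the right side has a latched monitor, so Rule 1 applies.
- **Persistence, prefix $\exists^*\forall^+\exists^+$.** By Lemma 4(3), the right side has a $\Diamond\Box$-monitor, so Rule 1 applies.
- **Recurrence, prefix $\exists^*\forall^+\exists^+\forall^+$.** Eliminate the last block by Lemma 4(3) and the preceding block by Lemma 4(1). Rule 2 applies.

Obligations are both recurrences and persistences, so this proves every positive claim about verification.

### 4.3 Preservation

Write $u_{\le j}$ for the first $j$ components of $u$, and define
$$W_P=\{u\in\mathrm{Tr}(P)^k: u_{\le j}\notin K_j^P\text{ for all }0\le j\le k\}.$$

**Lemma 6.** The transformation from $S$ to $T$ preserves $\varphi$ if and only if $\mathrm{In}(W_T)\subseteq\mathrm{In}(W_S)$.

*Proof.* By backward induction on $j$, every position of length $j$ consistent with a winning antagonist strategy lies outside $K_j^P$. So the traces of all its plays belong to $W_P$.

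If $P\models\varphi$, then $W_P$ is empty and the antagonist has no winning strategy. Otherwise, let him allow exactly the moves that keep the position outside the sets $K_j^P$. Such a move exists at each of his turns, and every move of his opponent has this property. This strategy is winning, and the traces of its plays are exactly $W_P$.

Applying the definition of preservation to this strategy on $T$ gives the inclusion. Conversely, under the inclusion, this strategy on $S$ matches every winning strategy on $T$. ∎

Let $a$ be the number of leading existential quantifiers, and let $\mathrm{pr}$ be projection onto the first $a$ components. Put
$$X_P=\{u\in\mathrm{Tr}(P)^k:u_{\le j}\notin K_j^P\text{ for all }a\le j\le k\}.$$
Any tuple outside $K_j^P$ extends by a trace to a tuple outside $K_{j+1}^P$. Hence $\mathrm{pr}\,X_P=\mathrm{Tr}(P)^a\setminus K_a^P$.

It follows that $P$ violates $\varphi$ exactly when $\mathrm{pr}\,X_P=\mathrm{Tr}(P)^a$. In that case $W_P=X_P\ne\emptyset$, and otherwise $W_P=\emptyset$. By Lemma 6, preservation holds exactly when at least one of the following does:

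- **(i)** $\{u\}\cap\mathrm{pr}\,X_T=\emptyset$ for some $u\in\mathrm{Tr}(T)^a$;
- **(ii)** $\mathrm{Tr}(S)^a\subseteq\mathrm{pr}\,X_S$ and $\mathrm{In}(X_T)\subseteq\mathrm{In}(X_S)$.

Given Büchi automata for $X_T$ and $X_S$, Rule 1 handles (i), and Rule 2 with Lemma 5 handles (ii). If $S$ is bounded and $X_S$ has a finitely branching co-Büchi automaton, Rule 1 handles (ii) as well. It remains to construct these automata.

- **Prefix $\exists^*\forall^*$.** Here $X_P=\mathrm{Tr}(P)^k\setminus\kappa$, which has a Büchi automaton for every $P$. This gives an ordinal format on arbitrary programs. If $\kappa$ is a recurrence and $S$ is bounded, the product of $S^k$ with a $\Diamond\Box$-monitor for the complement of $\kappa$ gives a classical format.
- **Safety or guarantee, any prefix, bounded programs.** By Lemma 4(2), the complement of every $K_j^P$ has a latched monitor. Their product with $P^k$ is a finitely branching co-Büchi automaton for $X_P$. This gives a classical format.
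- **Persistence, prefix $\exists^a\forall^b\exists^c$ with $b,c\ge1$, bounded programs.** Here $X_P=\{u\in\mathrm{Tr}(P)^k:u_{\le a+b}\notin K^P_{a+b}\}$. By Lemma 4(3), the complement of $K^P_{a+b}$ has a $\Box\Diamond$-monitor. This gives an ordinal format.
- **Prefix $\exists^k$, bounded programs.** The first half of (ii) says that $\mathrm{Tr}(S)^k\cap\kappa$ is empty. Given this, $X_S=\mathrm{Tr}(S)^k$, and we may substitute that set in the second half. Rule 1 handles both halves.

This proves Theorem A and all positive claims of Theorems B and C. ∎

Two further consequences concern universal properties with arbitrary kernels.

*Deterministic sources.* Suppose $S$ is bounded and its inputs determine its trace. Then preservation is equivalent to
$$\mathrm{In}(X_T)\subseteq\mathrm{In}(\mathrm{Tr}(S)^k)\quad\text{and}\quad\mathrm{In}(X_T)\cap\mathrm{In}(\mathrm{Tr}(S)^k\cap\kappa)=\emptyset.$$
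So Rule 1 is complete in this case.

*Different languages.* The source and target may have different alphabets and kernels, and equality of inputs may be replaced by any relation given by a countable Büchi automaton. The assertion that every target violation is related to a source violation is still a Büchi inclusion. Rule 2 is therefore complete for this form of the back-translation of failures proposed in [17].

## 5. The impossibility results

### 5.1 What a format can express

**Lemma 7.** In a uniformly computable sequence of instances, the indices of those having a witness form a $\Sigma^1_2$ set for a classical format, and a $\Sigma^1_3$ set for an ordinal format.

*Proof.* By Löwenheim–Skolem, a witness has a countable elementary substructure containing the entire sort $\mathbb N$. Well-foundedness passes to substructures, and subsets of $\mathbb N$ are unchanged. So if a witness exists, one is coded by a real.

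Satisfaction of the fixed sentence is arithmetical in that real, and well-foundedness of its marked relations is $\Pi^1_1$. This proves the first claim.

An infinite chain of ordinal tuples involves only countably many ordinals. Thus a pattern relation has an infinite chain exactly when there are a well-order of $\mathbb N$ and a chain of tuples from that well-order with the required patterns. This condition is $\Sigma^1_2$. Well-foundedness of a pattern relation is therefore $\Pi^1_2$, which proves the second claim. ∎

Similar bounds for Horn clause methods are studied by Tsukada [21].

We use the hierarchy and normal form theorems [18, Chapter 16]. For each $n\geq1$, some $\Pi^1_n$ set is not $\Sigma^1_n$. Every $\Sigma^1_1$ relation of $e\in\mathbb N$ and $x,y\in2^\omega$ has the form
$$\Phi_e(x,y)\iff\exists g\in\mathbb N^\omega\ \forall n\ge1\ \ M_e(x{\restriction}n,\,y{\restriction}n,\,g{\restriction}n),\tag{2}$$
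with $M$ computable. Every $\Pi^1_3$ set is $\{e:\forall x\exists y\,\neg\Phi_e(x,y)\}$ for some such $\Phi$. Every $\Pi^1_2$ set is $\{e:\forall x\,\Phi_e(x,y)\}$ for some such $\Phi$ that does not depend on $y$.

By Lemma 7, $\Pi^1_2$-hardness excludes complete classical formats, and $\Pi^1_3$-hardness excludes complete ordinal formats.

### 5.2 The negative entries of Theorem B

**The programs.** Encode $g$ by the binary word $z=0^{g(0)}1\,0^{g(1)}1\cdots$. Let $D_e(x{\restriction}n,y{\restriction}n,z{\restriction}n)$ say that $z{\restriction}n$ ends in 1 and that $M_e$ holds at every positive length up to the number of values encoded so far. This predicate is computable. Moreover, $\Phi_e(x,y)$ holds exactly when some $z\in2^\omega$ makes $D_e$ true for infinitely many $n$.

The program $P_e$ runs in rounds. In each round it reads the next bit of $x$ and chooses the next bits of $y$ and $z$, together with a *mark* bit $m$. It outputs one letter containing the bit of $y$, the mark, and a *flag* $f$ equal to the current value of $D_e$. The word $z$ stays hidden.

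This program is computable and bounded, and it admits every input sequence. It has a trace with given $x,y$ and infinitely many raised flags exactly when $\Phi_e(x,y)$ holds.

Let $T_1$ and $T_0$ be the two-state programs that behave in the same way, but whose flag is always raised or never raised, respectively.

**The properties.** Let $\mathrm{same}(\pi,\sigma)$ be the safety condition that two traces always agree on $x$ and $y$. Define the obligation
$$\mathrm{late}(\pi,\rho)\ :=\ \Diamond m_\rho\rightarrow\Diamond(m_\rho\wedge\Diamond f_\pi).$$
In each of our programs, the first mark can occur in any round. Therefore $\forall\rho.\,\mathrm{late}(\pi,\rho)$ is equivalent to $\Box\Diamond f_\pi$. Define
$$\begin{aligned}
\Theta_1(\pi)&=\Box\Diamond f_\pi,\\
\Theta_2(\pi)&=\forall\rho.\ \mathrm{late}(\pi,\rho),\\
\Theta_3(\pi)&=\forall\sigma.\ \neg\big(\mathrm{same}(\pi,\sigma)\wedge\Box\Diamond f_\sigma\big),\\
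\Theta_4(\pi)&=\forall\sigma\,\exists\rho.\ \neg\big(\mathrm{same}(\pi,\sigma)\wedge\mathrm{late}(\sigma,\rho)\big).
\end{aligned}$$
On our programs, $\Theta_1$ is equivalent to $\Theta_2$, and $\Theta_3$ to $\Theta_4$.

Let $Y_i(P)$ be the set of input sequences of traces of $P$ satisfying $\Theta_i$. Then
$$\begin{aligned}
Y_1(P_e)=Y_2(P_e)&=\{x:\exists y\ \Phi_e(x,y)\},\\
Y_3(P_e)=Y_4(P_e)&=\{x:\exists y\ \neg\Phi_e(x,y)\}.
\end{aligned}$$
For suitable $\Phi$, the question whether $Y_i(P_e)=2^\omega$ is thus $\Pi^1_2$-hard for $i=1,2$ and $\Pi^1_3$-hard for $i=3,4$.

Now put
$$\varphi_i=\forall\pi.\ \neg\Theta_i(\pi),\qquad \psi_i=\forall\pi_0\,\exists\pi.\ \Box(\pi_0\text{ and }\pi\text{ agree on }x)\wedge\Theta_i(\pi).$$
In prenex form these are fixed HyperLTL formulas of the following types.

| $i$ | $\varphi_i$ (preservation) | $\psi_i$ (verification) | hardness |
|---|---|---|---|
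| 1 | $\forall$, persistence | $\forall\exists$, recurrence | $\Pi^1_2$ |
| 2 | $\forall\exists$, obligation | $\forall\exists\forall$, obligation | $\Pi^1_2$ |
| 3 | $\forall\exists$, recurrence | $\forall\exists\forall$, persistence | $\Pi^1_3$ |
| 4 | $\forall\exists\forall$, obligation | $\forall\exists\forall\exists$, obligation | $\Pi^1_3$ |

The first line is a form of the known hardness of Büchi universality [6, 20].

**The reductions.** For verification, $P_e\models\psi_i$ says precisely that $Y_i(P_e)=2^\omega$.

For preservation of $\varphi_i$, each of our programs satisfies
$$\mathrm{In}(W_P)=Y_i(P)\times(2^\omega)^{k-1}.$$
Indeed, the first trace must satisfy $\Theta_i$, and the second, if present, is arbitrary. The third trace, present for $i=4$, is constrained only through its marks, so its inputs are arbitrary.

Take the source $P_e$. Take the target $T_1$ for $i=1,2$ and $T_0$ for $i=3,4$. In every case the target has $Y_i=2^\omega$. By Lemma 6, the transformation preserves $\varphi_i$ exactly when $Y_i(P_e)=2^\omega$.

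Inserting unused quantifiers does not affect verification. For preservation it adds a factor $2^\omega$ to both sides of the inclusion in Lemma 6. Hardness therefore passes to every prefix containing the listed prefix as a subsequence. It also passes to every larger class of kernels. Lines 1 and 2 now cover all O entries, and lines 3 and 4 cover all × entries. This completes Theorem B. ∎

These transformations are functionally correct if the flag is regarded as a side channel: with the flag erased, source and target have the same traces.

### 5.3 Proof of Theorem C

The positive claims were proved in Section 4. For the negative ones, define a program $S_e$ that first reads a high bit $h$. It then repeatedly reads a low bit of $x$ and writes a low symbol of $y\in\{0,1,\#\}^\omega$.

If $h=1$, its outputs are arbitrary. If $h=0$, it chooses one of two branches.

- **(a)** Choose $n\in\mathbb N$. Output $\#$ in round $n$ and arbitrary symbols in the other rounds.
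- **(b)** In each round, choose a candidate output bit and the next value of $g\in\mathbb N^\omega$. Output the candidate if $M_e$ from (2) holds of the inputs and choices so far. Otherwise output $\#$.

With $h=1$, every low view $(x,y)$ is possible. With $h=0$, the possible views are those containing $\#$, together with the binary views satisfying $\Phi_e$. Hence
$$S_e\models\mathrm{GNI}\iff\forall x,y\in2^\omega\ \ \Phi_e(x,y),$$
and verification is $\Pi^1_2$-hard.

Let $T$ be obtained by deleting branch (b). For either program $P$, a triple of traces is in $W_P$ exactly when the first has $h=0$ and the low view of the second is impossible with $h=0$. The second trace then has $h=1$, and the third is arbitrary.

In $T$, the second trace can have any low input $x$. In $S_e$, it can have low input $x$ exactly when $\neg\Phi_e(x,y)$ for some $y\in2^\omega$. By Lemma 6,
$$\text{the transformation from }S_e\text{ to }T\text{ preserves GNI}\iff\forall x\,\exists y\ \neg\Phi_e(x,y).$$
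So preservation is $\Pi^1_3$-hard. Lemma 7 finishes the proof. ∎

### 5.4 Proof of Theorem D

ZFC proves that the set of constructible reals is $\Sigma^1_2$ [11, Chapter 25]. The sentence "every real is constructible" is therefore $\Pi^1_3$. The normal form theorem and the reductions above are provable in ZFC. Applied to this sentence, they give the required computable instances.

Suppose ZFC proved a stable notion of witness sound and complete for one of these problems. Work in ZFC together with $V=L$. The instance is positive, so it has a witness. Add a Cohen real. By stability the witness remains valid, so by soundness every real in the extension is constructible. But the Cohen real is not constructible. Thus ZFC with $V=L$ is inconsistent, and by Gödel's relative consistency theorem so is ZFC. ∎

## 6. Scope

Completeness here is semantic, as it is for Abadi and Lamport. A witness exists, but no algorithm is claimed for checking it. As with every ranking method, the well-foundedness of the chosen order remains a proof obligation. The negative entries concern classes of properties, and a particular formula in a × cell may still have a simple complete rule.

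Within this scope, the question of [17] is settled. On bounded programs, classical witnesses suffice for every safety kernel, whatever the quantifier alternation. This includes noninterference, constant time and GNI. Ordinal prophecies suffice for preserving all universal properties on all programs. For the full specification language of [17], no stable notion of witness can be proved both sound and complete, assuming ZFC is consistent.
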